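\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assertion}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{examp}{Example}
\newtheorem*{rk}{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\mf}{mf}

\begin{document}

\title{Minimal fillings of additive spaces without tours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanov and Tuzhilin proved that a weighted tree is a minimal filling of a
finite additive pseudo-metric space if and only if it generates that space. We
derive this theorem from one elementary inequality between weights of subtrees.
A single induction on the number of points gives both implications. The proof
uses no tours, tight spans or linear programming, and it needs no special
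treatment of zero distances, zero weights or non-binary trees.

Bibliography: 14 items.
\end{abstract}

\section*{Introduction}

Steiner's problem asks for a shortest network through given points of a metric
space. Gromov's filling problem~\cite{Gromov} asks for a manifold of least
volume that spans a given boundary and creates no shortcuts between boundary
points. Ivanov and Tuzhilin~\cite{IT} combined the two questions: the boundary
is a finite pseudo-metric space, and a \emph{minimal filling} is a lightest
weighted graph that connects its points without shortcuts. The same
optimization problem had arisen in the study of evolutionary trees, see
Waterman, Smith, Singh and Beyer~\cite{WSSB} and Dress and Kr\"uger~\cite{DK}.

For a general space, the weight of a minimal filling is given by Eremin's
minimax formula~\cite{Eremin}, which is only announced in~\cite{IT} and is not
treated here. Our subject is the principal theorem proved in~\cite{IT}, its
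Theorem~9.1. It concerns \emph{additive} spaces, whose distances are measured
along some weighted tree, called a \emph{generating} tree. The theorem
identifies the minimal fillings of such a space with its generating trees.

Let us recall the known approaches. The proof in~\cite{IT} rests on
\emph{tours}, that is, on cyclic orders of the boundary for which the paths
between consecutive points cover each edge of a tree exactly twice. It uses
three facts: tours exist, as one sees from a planar embedding or an Euler
cycle; every cyclic order covers each edge at least twice; and any two boundary
points are consecutive in some tour. The first two show that generating trees
are minimal. A second argument, which also needs the third, gives the converse.
Averaging over tours leads to Pauplin's formula for the weight of a
tree~\cite{Pauplin}, see Semple and Steel~\cite{SS}, and the theorem can also
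be read off from this formula and the consistency theorem of Desper and
Gascuel~\cite{DG}. Finally, Bryant and Tupper~\cite{BT} point out that the
result follows by embedding an optimal tree into the tight span of the space,
which in the additive case is a tree by a theorem of Dress~\cite{Dress}.

Each of these deductions is short once its auxiliary theory is in place. The
proof below needs no such theory: it compares the two trees directly, by
watching how much weight each loses when a boundary point is deleted.
Section~\ref{sec:prelim} contains the definitions. In
Section~\ref{sec:subtrees} we observe that the weight $\om[X]$ of the subtree
spanned by a set $X$ of at least three vertices satisfies
$$
2\om[X]\le\om[X\sm p]+\om[X\sm q]+\om[\{p,q\}]
$$
for every pair of distinct points $p,q\in X$, with equality for some pair. In
Section~\ref{sec:additive} we write the equality for a filling and subtract the
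inequality for a generating tree. This is the whole induction step, for both
implications at once.

Several ingredients are familiar. Subtree weights are known in biology as
phylogenetic diversities, and they are used for tree reconstruction
in~\cite{PS}. The pair giving equality is essentially a pair of
\emph{mustaches} (a cherry), that is, two leaves with a common neighbor.
Induction on mustaches is a standard device; for a recent use in the theory of
fillings see~\cite{ITPoly}. We locate the pair as one with a deepest common
ancestor, as do Gronau and Moran~\cite{GM}. For a binary tree, the equality
itself is a recursive form of Pauplin's formula. The contribution of this note
is to combine it with the inequality for arbitrary pairs, and to notice that
nothing else is needed. No cited result is used in the proof.

\section{Preliminaries}\label{sec:prelim}

A \emph{weighted graph} $(G,\om)$ is a finite connected graph $G$ with a
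non-negative function $\om$ on its edges. The weight of a subgraph, or of a set
of edges, is the sum of the values of $\om$ on it. The least weight of a path
between vertices $p$ and $q$ is denoted by $d_\om(p,q)$.

Let $\cM=(M,\rho)$ be a non-empty finite pseudo-metric space. A weighted graph
$(G,\om)$ whose vertex set contains $M$ is a \emph{filling} of $\cM$ if
$d_\om\ge\rho$ on $M$. We write $\mf(\cM)$ for the infimum of $\om(G)$ over all
fillings, and call a filling \emph{minimal} if its weight is $\mf(\cM)$.

\subsection*{Agreement}

By a \emph{tree with boundary $M$} we mean a tree whose vertex set contains $M$
and all of whose vertices of degree~$1$ lie in $M$. A weighted tree $(T,\tau)$
with boundary $M$ is \emph{generating} for $\cM$ if $d_\tau=\rho$ on $M$, and
$\cM$ is \emph{additive} if it has a generating tree.

The condition on vertices of degree~$1$ excludes dangling branches, which add
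weight without affecting distances in $M$. It is part of the standing agreement
of~\cite{IT}. There the vertices of degree~$2$ must also lie in $M$; we do not
need this restriction.

\section{Mustaches and Weights of Subtrees}\label{sec:subtrees}

For a weighted tree $(G,\om)$ and a non-empty set $X$ of its vertices, let
$\om[X]$ be the weight of the subtree \emph{spanned} by $X$, that is, of the
smallest subtree containing $X$. Thus $\om[\{p,q\}]=d_\om(p,q)$. If $G$ is a
tree with boundary $M$, then $\om[M]=\om(G)$, since every edge lies on a path
between two vertices of degree~$1$. We abbreviate $X\sm\{p\}$ to $X\sm p$.

\begin{ass}\label{ass:three}
Let $X$ be a set of at least three vertices of a weighted tree $(G,\om)$. Then
\begin{equation}\label{eq:three}
2\om[X]\le\om[X\sm p]+\om[X\sm q]+\om[\{p,q\}]
\end{equation}
for all distinct $p,q\in X$, and equality holds for at least one such pair.
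\end{ass}

\begin{proof}
Take a third point $r\in X$, and let $\g_x$ be the edge set of the path from
$r$ to $x$. The subtree spanned by any set $Y\ni r$ has edge set
$\bigcup_{x\in Y}\g_x$. So, when $p$ is deleted from $X$, only edges of
$\g_p\sm\g_q$ can be lost, and similarly for $q$:
\begin{equation}\label{eq:loss}
\om[X]-\om[X\sm p]\le\om(\g_p\sm\g_q),\qquad
\om[X]-\om[X\sm q]\le\om(\g_q\sm\g_p).
\end{equation}
The path from $p$ to $q$ is the disjoint union of $\g_p\sm\g_q$ and
$\g_q\sm\g_p$, so the sum of these two inequalities is~\eqref{eq:three}.

To obtain equality, fix $r\in X$ first, and then choose distinct
$p,q\in X\sm r$ for which $\g_p\cap\g_q$ has the most edges. For every
$x\in X\sm p$, the set $\g_p\cap\g_x$ is an initial segment of $\g_p$ with no
more edges than the initial segment $\g_p\cap\g_q$, so it misses
$\g_p\sm\g_q$. Hence all of $\g_p\sm\g_q$ is lost when $p$ is deleted. The same
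holds with $p$ and $q$ exchanged, and both inequalities in~\eqref{eq:loss} are
equalities.
\end{proof}

\begin{examp}
Let $G$ be the binary tree with leaf set $X=\{a,b,c,d\}$, mustaches $\{a,b\}$
and $\{c,d\}$, and five edges of weight~$1$. Then~\eqref{eq:three} reads
$10=4+4+2$ for the pair $a,b$, and $10<4+4+3$ for the pair $a,c$.
\end{examp}

\section{Additive Spaces}\label{sec:additive}

\begin{thm}[Ivanov--Tuzhilin]\label{th:main}
Let $\cM=(M,\rho)$ be an additive pseudo-metric space. Then every generating
tree of $\cM$ is a minimal filling, and every minimal filling $(G,\om)$
satisfies $d_\om=\rho$ on $M$. In particular, a weighted tree with boundary $M$
is a minimal filling of $\cM$ if and only if it is generating.
\end{thm}

\begin{proof}
Let $(T,\tau)$ be any generating tree and $(G,\om)$ any filling. Choose a
spanning tree $H$ of $G$, and let $\eta$ be the restriction of $\om$ to $H$.
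Then
\begin{equation}\label{eq:dominate}
d_\eta\ge d_\om\ge\rho=d_\tau\quad\text{on $M$}.
\end{equation}
For non-empty $X\subset M$, put $\Delta(X)=\eta[X]-\tau[X]$. We prove by
induction on $|X|$ that
$$
\Delta(X)\ge0,\quad\text{with equality only if $d_\eta=d_\tau$ on $X$}.
$$
For $|X|\le2$ this is immediate from~\eqref{eq:dominate}. For $|X|\ge3$, use
Assertion~\ref{ass:three} to choose $p$ and $q$ for which~\eqref{eq:three} is
an equality in $H$. Subtracting inequality~\eqref{eq:three} for the same pair
in $T$, we get
$$
2\Delta(X)\ge\Delta(X\sm p)+\Delta(X\sm q)+\Delta(\{p,q\}).
$$
By induction the three terms on the right are non-negative, so
$\Delta(X)\ge0$. If $\Delta(X)=0$, then all three vanish, and $d_\eta=d_\tau$
on each of the sets $X\sm p$, $X\sm q$ and $\{p,q\}$. Any two points of $X$ lie
together in one of these sets, which finishes the induction.

Taking $X=M$ gives $\om(G)\ge\eta[M]\ge\tau[M]=\tau(T)$. Since $(T,\tau)$ is
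itself a filling, it is minimal. If $(G,\om)$ is minimal too, then
$\Delta(M)=0$, so $d_\eta=d_\tau$ on $M$, and~\eqref{eq:dominate} gives
$d_\om=\rho$ on $M$.
\end{proof}

\begin{cor}
If $(M,\rho)$ is additive and $|M|\ge3$, then
$$
\mf(M,\rho)=\frac12\min_{p\ne q}
\bigl(\mf(M\sm p,\rho)+\mf(M\sm q,\rho)+\rho(p,q)\bigr).
$$
\end{cor}

\begin{proof}
In a generating tree $(T,\tau)$, the subtree spanned by a non-empty set
$X\subset M$ is generating for $(X,\rho)$. Hence $\mf(X,\rho)=\tau[X]$ by
Theorem~\ref{th:main}, and the formula is Assertion~\ref{ass:three} for $T$.
\end{proof}

\begin{rk}
The equality in Assertion~\ref{ass:three} does not depend on the signs of the
weights, and the inequality was applied only to $T$. So the same proof covers
the \emph{generalized fillings} of~\cite{IOST}, where $G$ is a tree with
boundary $M$ and $\om$ may take negative values. In this case $H=G$ and
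$\eta[M]=\om(G)$, and again $\om(G)\ge\tau(T)$, with equality only if
$d_\om=\rho$ on $M$.
\end{rk}

\begin{thebibliography}{99}

\bibitem{Gromov}
M.~Gromov, \emph{Filling Riemannian manifolds},
J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{IT}
A.\,O.~Ivanov and A.\,A.~Tuzhilin,
\emph{One-dimensional Gromov minimal filling}, arXiv:1101.0106 (2011).

\bibitem{WSSB}
M.\,S.~Waterman, T.\,F.~Smith, M.~Singh and W.\,A.~Beyer,
\emph{Additive evolutionary trees},
J. Theor. Biol. \textbf{64} (1977), 199--213.

\bibitem{DK}
A.~Dress and M.~Kr\"uger,
\emph{Parsimonious phylogenetic trees in metric spaces and simulated
annealing}, Adv. Appl. Math. \textbf{8} (1987), 8--37.

\bibitem{Eremin}
A.\,Yu.~Eremin,
\emph{A formula for the weight of a minimal filling of a finite metric space},
Sb. Math. \textbf{204} (2013), 1285--1306.

\bibitem{Pauplin}
Y.~Pauplin, \emph{Direct calculation of a tree length using a distance matrix},
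J. Mol. Evol. \textbf{51} (2000), 41--47.

\bibitem{SS}
C.~Semple and M.~Steel, \emph{Cyclic permutations and evolutionary trees},
Adv. Appl. Math. \textbf{32} (2004), 669--680.

\bibitem{DG}
R.~Desper and O.~Gascuel,
\emph{Theoretical foundation of the balanced minimum evolution method of
phylogenetic inference and its relationship to weighted least-squares tree
fitting}, Mol. Biol. Evol. \textbf{21} (2004), 587--598.

\bibitem{BT}
D.~Bryant and P.\,F.~Tupper,
\emph{Hyperconvexity and tight-span theory for diversities},
Adv. Math. \textbf{231} (2012), 3172--3198; arXiv:1006.1095.

\bibitem{Dress}
A.~Dress,
\emph{Trees, tight extensions of metric spaces, and the cohomological dimension
of certain groups}, Adv. Math. \textbf{53} (1984), 321--402.

\bibitem{PS}
L.~Pachter and D.~Speyer, \emph{Reconstructing trees from subtree weights},
Appl. Math. Lett. \textbf{17} (2004), 615--621; arXiv:math/0311156.

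\bibitem{ITPoly}
A.\,O.~Ivanov and A.\,A.~Tuzhilin,
\emph{Minimal fillings of finite metric spaces and convex polyhedra},
arXiv:2607.27211 (2026).

\bibitem{GM}
I.~Gronau and S.~Moran,
\emph{Neighbor joining algorithms for inferring phylogenies via LCA distances},
J. Comput. Biol. \textbf{14} (2007), 1--15.

\bibitem{IOST}
A.\,O.~Ivanov, Z.\,N.~Ovsyannikov, N.\,P.~Strelkova and A.\,A.~Tuzhilin,
\emph{One-dimensional minimal fillings with negative edge weights},
arXiv:1101.3014 (2011).

\end{thebibliography}

\end{document}
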